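\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\norm[1]{\lVert #1\rVert}
\renewcommand\phi\varphi

\title{A Doubling Proof of the Coinduction Principle\\ for Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Kozen's coinduction
principle for affine maps whose linear part has spectral radius less than~$1$.
The original proof rests on Gelfand's spectral radius formula and the Banach
fixpoint theorem. We replace both by one algebraic identity, which shows that
a certain bound is halved whenever the operator is squared. The proof uses no
complex function theory, no infinite series, and no completeness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Quantities attached to a recursive stochastic process, such as its expected
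running time, often satisfy an equation $e=a+Re$ with $R$ a bounded linear
operator. Kozen \cite{Kozen07} showed how to reason about the solution without
computing it: when $R$ has spectral radius less than $1$, the solution has
every nonempty closed property that is invariant under $e\mapsto a+Re$. This
style of coinduction has since been applied to streams, Markov chains,
decision processes, and quantitative equational logic; see
\cite{KR09,CertRL,MPP21}.

Kozen's proof invokes Gelfand's formula \cite{Gelfand41}, which equates the
spectral radius with $\inf_n\norm{R^n}^{1/n}$, to find a contractive iterate
of the map. It then applies a metric coinduction rule derived from the Banach
fixpoint theorem. The second step can be bypassed with the usual error formula
for linear iterations \cite{Varga62}. The difficulty lies in the first.
Gelfand's formula is normally obtained from the theory of analytic functions.
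The simplest elementary proof we know for general Banach spaces is Rickart's
\cite{Rickart58}, which averages resolvents over roots of unity and then
interchanges two limits. For related elementary work, see
\cite{Kametani52,Tornheim52,Ptak66}.

In this paper we prove the principle directly from the definition of the
spectrum, using the identity
\[
k(T)+k(-T)\ =\ 4k(T^2),\qquad\text{where } k(T)=T(I-T)^{-2}.
\]
There are two terms on the left and a factor of four on the right, so a bound
on $k$ improves by a factor of two with each squaring. The scalar identity is
classical, and this way of exploiting such an identity is the Herglotz trick
\cite{AZ}. Our contribution is to use it in place of the limiting argument in
Rickart's proof, which is the closest earlier work.
Section~\ref{sec:coind} contains the entire proof, and Section~\ref{sec:why}
makes the comparison.

\section{An Example}
\label{sec:example}

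Suppose we flip a fair coin until two heads appear in a row. Let $e_i$ be the
expected number of flips remaining when the current run of heads has length
$i$. Then $e=(e_0,e_1)$ is a fixpoint of
\[
\tau(e)\ =\ \begin{pmatrix}1\\1\end{pmatrix}+Re,\qquad
R\ =\ \begin{pmatrix}1/2&1/2\\1/2&0\end{pmatrix}.
\]
The eigenvalues of $R$ are $(1\pm\sqrt5)/4$, so the principle applies. The
real vectors with $0\le e_1\le e_0$ form a nonempty closed set. This set is
invariant, because its members satisfy $\tau(e)_1=1+e_0/2\ge0$ and
$\tau(e)_0-\tau(e)_1=e_1/2\ge0$. It therefore contains the fixpoint: having
just seen a head does not lengthen the expected wait.

Note that $\norm R=1$ in the sup norm, so $\tau$ is not a contraction. Nor
does the spectral radius tell us how many iterations are needed to get one.
For a process that simply counts down through $N$ states, the operator is a
shift with spectral radius $0$, yet $\norm{R^n}=1$ for all $n<N$. We will
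control this delay by a single number, called $M$ below.

\section{The Coinduction Principle}
\label{sec:coind}

Let $B$ be a complex Banach space. An \emph{operator} is a bounded linear map
$B\to B$, and it is \emph{invertible} if it has a bounded two-sided inverse.
The operator norm satisfies $\norm{ST}\le\norm S\,\norm T$. The
\emph{spectrum} of $R$ consists of those $\lambda\in\mathbb C$ for which
$\lambda I-R$ fails to be invertible, and the \emph{spectral radius} $\rho(R)$
is the supremum of their absolute values.

Whenever $I-T$ is invertible, define $k(T)=T(I-T)^{-2}$. If $I-T$ and $I+T$
are both invertible, then so is their product $I-T^2$, and
\begin{equation}
k(T)+k(-T)\ =\ 4k(T^2).\label{eqn:double}
\end{equation}
To see this, multiply $T(I+T)^2-T(I-T)^2=4T^2$ by $(I-T^2)^{-2}$, noting that
all the factors commute.

\begin{lemma}
\label{lem:decay}
If $\rho(R)<1$, then $\norm{R^n}\to0$ as $n$ runs through $1,2,4,8,\ldots$\,.
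\end{lemma}

\begin{proof}
Let $D$ be the closed unit disk in $\mathbb C$. The inverse
$G(z)=(I-zR)^{-1}$ exists for all $z\in D$, since $I-zR=z(z^{-1}I-R)$ for
$z\ne0$. It is locally bounded: the identity
$G(z)=G(w)+(z-w)G(z)RG(w)$ gives $\norm{G(z)}\le2\norm{G(w)}$ whenever
$|z-w|\,\norm{RG(w)}\le1/2$. As $D$ is compact, $G$ is bounded on $D$, and
hence so is $k(zR)=zRG(z)^2$. Let $M=\sup_{z\in D}\norm{k(zR)}$.

We claim that for $n=1,2,4,\ldots$ and all $z\in D$, the operator $k(zR^n)$ is
defined and
\begin{equation}
\norm{k(zR^n)}\ \le\ M/n.\label{eqn:halve}
\end{equation}
This holds for $n=1$. Suppose it holds for $n$. Given $z\in D$, write $z=w^2$.
Then $\pm w\in D$, so \eqref{eqn:double} applies with $T=wR^n$ and gives
\[
\norm{k(zR^{2n})}\ =\ \tfrac14\norm{k(wR^n)+k(-wR^n)}\ \le\ M/(2n).
\]
This proves the claim.

Now take $z=1/\max(1,\norm{R^n})$ in \eqref{eqn:halve} and put $T=zR^n$. Then
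$\norm T\le1$, so $\norm{I-T}\le2$, and
\[
\min(1,\norm{R^n})\ =\ \norm T\ =\ \norm{k(T)(I-T)^2}\ \le\ 4M/n.
\]
Thus $\norm{R^n}\le4M/n$ for every power of two $n>4M$.
\end{proof}

Fix $a\in B$ and an operator $R$ with $\rho(R)<1$, and let $\tau(e)=a+Re$.
Since $I-R$ is invertible, $\tau$ has exactly one fixpoint,
$e^*=(I-R)^{-1}a$. The following is the main theorem of \cite{Kozen07}.

\begin{theorem}
\label{thm:main}
Every nonempty closed set $\phi\subseteq B$ with $\tau(\phi)\subseteq\phi$
contains $e^*$.
\end{theorem}

\begin{proof}
For any $e\in B$ we have $\tau(e)-e^*=R(e-e^*)$, and therefore
\begin{equation}
\tau^n(e)-e^*\ =\ R^n(e-e^*).\label{eqn:error}
\end{equation}
Choose $e\in\phi$. The points $\tau^n(e)$ for $n=1,2,4,\ldots$ lie in $\phi$,
and by Lemma~\ref{lem:decay} they converge to $e^*$. As $\phi$ is closed,
$e^*\in\phi$.
\end{proof}

Kozen also states the principle as a proof rule, in which the recurrence may
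be unwound any fixed number of times. The same argument covers this form.

\begin{theorem}
\label{thm:rule}
For every closed property $\phi$ and every $m\ge1$, the rule
\[
\frac{\exists e\ \phi(e)\qquad
\forall e\ \bigl(\phi(e)\Rightarrow\phi(\tau^m(e))\bigr)}{\phi(e^*)}
\]
is sound.
\end{theorem}

\begin{proof}
Choose $e$ satisfying $\phi$. Then every $\tau^{mn}(e)$ satisfies $\phi$, and
by \eqref{eqn:error} its distance from $e^*$ is at most
$\norm{R^n}^m\norm{e-e^*}$. This tends to $0$ along $n=1,2,4,\ldots$, so
$\phi(e^*)$ holds.
\end{proof}

\section{Why Is This Simpler?}
\label{sec:why}

The reader may object that Theorem~\ref{thm:main} follows at once from
\eqref{eqn:error} if one is willing to quote Gelfand's formula. However, the
theorem is essentially a restatement of the hard half of that formula. Apply it
to the map $X\mapsto RX$ on the Banach space of operators, whose spectrum is
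contained in that of $R$, and take $\phi$ to be the closure of
$\{R^n\mid n\ge1\}$. The conclusion $0\in\phi$ implies that $\norm{R^n}<1$ for
some $n$. For an arbitrary operator $R$, applying this to $R/t$ for each
$t>\rho(R)$ gives
\[
\inf_n\norm{R^n}^{1/n}\ \le\ \rho(R).
\]
So every proof of the principle must either establish this inequality or
import it, and it is the complete arguments that should be compared.

The usual argument shows that $(I-zR)^{-1}$ is analytic on a disk of radius
greater than $1$, then uses Cauchy's theory to conclude that its Taylor series
$\sum_nz^nR^n$ converges at $z=1$. This calls for vector-valued integration,
or else for linear functionals and the uniform boundedness principle.

Rickart's argument \cite{Rickart58} (see also \cite{BD73}), adapted to our
setting, runs as follows. One first shows that $\norm{R^n}^{1/n}$ converges to
its infimum $\nu$, and assumes for a contradiction that $\nu\ge1$. Partial
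fractions give
\[
(I-t^nR^n)^{-1}\ =\ \frac1n\sum_{\omega^n=1}(I-\omega tR)^{-1},
\qquad 0\le t\le1.
\]
Since the resolvent is uniformly continuous on the disk, these functions of
$t$ are equicontinuous. They converge to $I$ for $t<1/\nu$, and
equicontinuity extends the convergence to $t=1/\nu$. By continuity of
inversion, $\nu^{-n}R^n\to0$, which contradicts $\norm{R^n}\ge\nu^n$.

We owe to this line of work the idea of averaging over rotations of $R$ to
reach its powers. Restricting Rickart's proof to powers of two would remove the
partial fractions but leave the limiting argument, because the identity
\[
(I-T)^{-1}+(I+T)^{-1}\ =\ 2(I-T^2)^{-1}
\]
only preserves a bound. Identity \eqref{eqn:double}, which is formally its
derivative multiplied by $T$, halves the bound. The growth rate $\nu$, the
equicontinuity, the interchange of limits, and the contradiction are then all
replaced by the induction \eqref{eqn:halve}. The only analytic fact needed
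about the resolvent is that it is bounded, and the proof yields an explicit
estimate. It never uses the completeness of $B$. In particular it does not need
the metric rule of \cite{Kozen07}, which is Banach's theorem applied inside
$\phi$ and for which we claim no new proof.

The individual ingredients are old. The function $k$ is the Koebe function.
Since $k(e^{2ix})=-\frac14\csc^2x$, identity \eqref{eqn:double} is an operator
form of
\[
\csc^2x+\csc^2(x+\pi/2)\ =\ 4\csc^22x,
\]
which is familiar from Herglotz-style proofs of partial fraction expansions
and from Hofbauer's evaluation of $\sum1/n^2$ \cite{Hofbauer02}. The estimate
itself is not new either: Cauchy's inequality applied to
$k(zR)=\sum_nnz^nR^n$ gives $\norm{R^n}\le M/n$. What we have not seen
elsewhere is the derivation of the decay of $R^n$ from \eqref{eqn:double} and
a single rescaling.

\section{Future Work}
\label{sec:future}

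Coinduction for contractive maps has been formalized in Coq \cite{CertRL}.
Section~\ref{sec:coind} needs little beyond ring identities, norm
inequalities, complex square roots, and compactness of the disk. It may
therefore be a convenient way to add the spectral form of the rule to such a
development without first building a theory of analytic functions.

\end{document}
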